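\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\alph{enumi})}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\wt}{\widetilde}
\newcommand{\cent}[2]{\mathbf C_{#1}(#2)}
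\newcommand{\norm}[2]{\mathbf N_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf Z(#1)}
\newcommand{\ty}{\mathsf}

\title[Sylow $3$-subgroups with abelianization of order $9$]{Height zero characters and Sylow $3$-subgroups with abelianization of order $9$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giannelli, Rizo, Schaeffer Fry and Vallejo proved that a Sylow $3$-subgroup of a finite group has abelianization of order $9$ exactly when the principal $3$-block has $6$ or $9$ characters of height zero. We give a shorter proof. It consists of a single induction and a largely uniform treatment of the groups of Lie type, in which estimates replace almost all of the exact character counts.
\end{abstract}

\maketitle

\section{Introduction}

The non-abelian $2$-groups $P$ with $[P:P']=4$ are those of maximal class, and their block theory is well understood. G. Navarro, B. Sambale and P. H. Tiep proved that a Sylow $2$-subgroup has abelianization of order $4$ precisely when the principal $2$-block has four characters of odd degree \cite[Thm.~A]{NST18}. The $3$-groups with $[P:P']=9$ form a much larger family. The same authors nevertheless conjectured an analogue for the prime $3$, which was established by E. Giannelli, N. Rizo, A. A. Schaeffer Fry and C. Vallejo in \cite{GRSV}. Our purpose is to give a simpler proof of their theorem.

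\begin{thmA}
Let $P$ be a Sylow $3$-subgroup of a finite group $G$. The number of irreducible characters of degree prime to $3$ in the principal $3$-block of $G$ is $6$ or $9$ if, and only if, $[P:P']=9$.
\end{thmA}

Write $\kappa(G)$ for this number of characters, and $a(G)=[P:P']$. By earlier results, recalled in Theorem \ref{thm:known}(a), Theorem A is equivalent to the following statement, which is more convenient for induction.

\begin{thmB}
For every finite group $G$, we have $\kappa(G)\le 9$ if, and only if, $a(G)\le 9$.
\end{thmB}

The proof in \cite{GRSV} is the only one we know of. It runs three separate inductions, one of which rests on a reduction by Navarro and Sambale \cite{NS23}. For the resulting almost simple groups it analyses Sylow subgroups, characters and automorphisms family by family, with the help of counting formulas for classical groups, L\"ubeck's tables and GAP. We use none of these four tools. The savings come from three sources.

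First, a single $3$-element $x$ with $|\cent Gx|_3\le 9$ forces both inequalities of Theorem B (Lemma \ref{lem:small}). This is a special case of a known bound for subsections (see \cite{HKS14}). It disposes of the groups with $|P|=9$ or $P\cong C_3\wr C_3$ without any knowledge of their characters.

Second, in non-defining characteristic we work with one description of a Sylow $3$-subgroup of $\Aut(S)$ for all simple groups $S$. It expresses what we need in terms of a Weyl group. It also shows that the automorphisms of order prime to $3$ contribute at most one step of index two.

Third, we apply the induction to the whole socle and count orbits of characters there. We then need no information on extensions of characters of simple groups to their automorphism groups, apart from an immediate fact about $\PSL_2(3^k)$.

The overall plan, a reduction to almost simple groups $A$ with $[A:\operatorname{Soc}(A)]_3\le3$, is that of \cite{GRSV}, although no result of that paper is assumed. Lemma \ref{lem:orbits} contains a case of \cite[Thm.~B]{GRSV}, with a different proof. Our handling of normal $3$-subgroups follows \cite{GRSV} and includes a special case of \cite[Thm.~B]{KMRS}. Counting orbits of unipotent and semisimple characters is a method of \cite{RSV20,HSF23,GRSV}, and the use of Tate's theorem is in the spirit of \cite{NRSV21,NS23}.

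Like the original, our proof depends on the classification of finite simple groups and on \cite[Thm.~C]{NST18}. For alternating and sporadic groups we quote the verifications of the (Alperin--)McKay conjecture in \cite{Ols76,MO90,Wil98}. Some data on finitely many groups are read from the Atlas \cite{Atlas}.

Section 2 contains the general lemmas. In Section 3 we state what is needed about simple groups, and Sections 4 and 5 complete its proof. The induction is carried out in Section 6.

\section{General results on principal blocks}

\subsection{Known results}
All blocks are $3$-blocks, and $P\in\Syl_3(G)$. We write $\Irr_0(B_0(G))$ for the set of irreducible characters of $3'$-degree in the principal block. We call $G$ \emph{good} if it satisfies Theorem B.

We use freely the standard facts in \cite{Nav98}. For instance, $\Irr(B_0(G/N))\subseteq\Irr(B_0(G))$ for $N\lhd G$, with equality if $N$ is a $3'$-group. A block of defect one has three irreducible characters, all of height zero, and its Cartan matrix is $(3)$ or $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

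\begin{thm}\label{thm:known}
Let $N\lhd G$.
\begin{enumerate}
\item \textup{(\cite[Cor.~1.6]{Lan81}, \cite[Thm.~C]{NST18})} If $P>1$, then $3$ divides $\kappa(G)$. Moreover, $\kappa(G)=3$ if, and only if, $|P|=3$.
\item \textup{(\cite{Alp76,Dad77})} If $P\le N$ and $G=N\cent GP$, then restriction is a bijection from $\Irr(B_0(G))$ to $\Irr(B_0(N))$.
\item \textup{(\cite[Lem.~4.3]{Mur94})} If $\theta\in\Irr_0(B_0(N))$ extends to $PN$, then some member of $\Irr_0(B_0(G))$ lies over $\theta$.
\end{enumerate}
\end{thm}

Congruences are taken modulo a fixed prime above $3$.

\begin{lem}[Brauer]\label{lem:brauer}
Let $\chi\in\Irr_{3'}(G)$.
\begin{enumerate}
\item $\chi$ lies in $B_0(G)$ if, and only if, $\chi(y)\equiv\chi(1)$ for all $3$-regular $y\in\cent GP$. In particular, $\kappa(G)=|\Irr_{3'}(G)|$ if $\cent GP\le P$.
\item If $\psi\in\Irr_{3'}(\norm GP)$ lies in the Brauer correspondent of the block of $\chi$, then $\chi(y)/\chi(1)\equiv\psi(y)/\psi(1)$ for all $y\in\cent GP$.
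\end{enumerate}
\end{lem}
\begin{proof}
For (a) see \cite[Prob.~4.5]{Nav98}. Part (b) follows from the First Main Theorem, since $y^G\cap\cent GP$ is one class of $\norm GP$, of size congruent to $|y^G|\not\equiv0$.
\end{proof}

\subsection{Four counting lemmas}

\begin{lem}\label{lem:small}
If $|\cent Gx|_3\le9$ for some $x\in P$, then $a(G)\le9$ and $\kappa(G)\le9$. In particular, $G$ is good if $|P|\le9$, if $P\cong C_3\wr C_3$, or if $P$ is non-abelian of order $27$ and exponent $9$.
\end{lem}
\begin{proof}
We may assume $x\ne1$. We have $[P:P']\le|\cent Px|\le9$. Put $C=\cent Gx$. As $|C/\langle x\rangle|_3\le3$, the Cartan matrix of $B_0(C)$ is either $(c)$ with $c\le9$, or $3\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ with $o(x)=3$ \cite[Thm.~9.10]{Nav98}. By the Second and Third Main Theorems, this is the Gram matrix of the columns of generalized decomposition numbers of $B_0(G)$ at $x$. The row of any $\chi\in\Irr_0(B_0(G))$ is non-zero, because $\chi(x)\equiv\chi(1)$.

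In the first case the row is $(\chi(x))$. The product of the numbers $|\chi(x)|^2$ over the Galois-stable set $\Irr_0(B_0(G))$ is a positive integer. So their mean is at least $1$, and $\kappa(G)\le c$. In the second case the rows $(d_1,d_2)$ consist of Eisenstein integers. The quantity $|d_1|^2+|d_2|^2+|d_1-d_2|^2$ is at least $2$ on every non-zero row, and its sum over all rows is $18$. Hence $\kappa(G)\le9$.

In the last two groups of the statement, elements of order $9$ exist and are all self-centralizing, so any of them serves as $x$.
\end{proof}

\begin{lem}\label{lem:local}
If $\kappa(G)=\kappa(\norm GP)$, then $G$ is good.
\end{lem}
\begin{proof}
We may assume that $P\lhd G$ and $\mathbf O_{3'}(G)=1$. Then $\cent GP\le P$, so $\kappa(G)=|\Irr(G/P')|$. As $\mathbf O_{3'}(G/P')=1$, we may also assume $P'=1$. If $|P|\le9$, use Lemma \ref{lem:small}. Conversely, the list of groups with at most nine conjugacy classes \cite{VV85} contains no group with a normal Sylow $3$-subgroup of order at least $27$.
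\end{proof}

\begin{lem}\label{lem:orbits}
Let $N\lhd G$ be perfect, and let $\theta\in\Irr_0(B_0(N))$ be $P$-invariant. Then the number of members of $\Irr_0(B_0(G))$ over $\theta$ is positive. It is a multiple of $3$ if $3$ divides $[G:N]$.
\end{lem}
\begin{proof}
By \cite[Cor.~8.16]{Isa76}, $\theta$ extends to $PN$, so Theorem \ref{thm:known}(c) applies. Now induce to $G$ a $3$-adic lattice affording $\theta$. The $B_0(G)$-component of the result is relatively $N$-projective, so its rank is divisible by $[G:N]_3$ by Green's theorem. This rank is
\[
\sum_\chi[\chi_N,\theta]\chi(1)=\frac1{\theta(1)[G:G_\theta]}\sum_\chi\chi(1)^2,
\]
where $\chi$ runs over the characters of $B_0(G)$ above $\theta$. Modulo $3$, the last sum counts those of $3'$-degree.
\end{proof}

\begin{lem}\label{lem:two}
Let $P\le N\lhd G$ with $[G:N\cent GP]\le2$. Let $f$ be the number of $G$-invariant members of $\Irr_0(B_0(N))$. Then $\kappa(G)=\kappa(N)$ if the index is $1$, and $\kappa(G)=(\kappa(N)+3f)/2$ if it is $2$.
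\end{lem}
\begin{proof}
By Theorem \ref{thm:known}(b) we may assume that $\cent GP\le N$ and $[G:N]=2$. By Lemma \ref{lem:brauer}(a), all irreducible characters over $\Irr_0(B_0(N))$ lie in $B_0(G)$. There are $2f+(\kappa(N)-f)/2$ of them.
\end{proof}

\section{The statement for almost simple groups}

Let $S$ be a non-abelian simple group of order divisible by $3$. For a $3$-subgroup $Y$ of $\Aut(S)$, let $\omega(S,Y)$ be the number of $\Aut(S)$-orbits on $\Irr_0(B_0(S))$ that contain a $Y$-invariant character.

\begin{thm}\label{thm:simple}
With this notation, the following hold.
\begin{enumerate}
\item $\omega(S,1)\ge3$, and $\omega(S,1)\ge4$ if $9$ divides $|S|$.
\item $\omega(S,Y)\ge3$ for all $Y$, unless $S\cong\PSL_2(3^k)$ for some $k$.
\item If $S\le A\le\Aut(S)$ and $[A:S]_3\le3$, then $A$ is good.
\end{enumerate}
\end{thm}

Until the end of Section 5, $A$ is as in (c), $P\in\Syl_3(A)$ and $Q=P\cap S$. We may replace $A$ and $Y$ by conjugates in $\Aut(S)$. By Lemma \ref{lem:orbits},
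\begin{equation}\label{eq:twelve}
\text{if } P>Q \text{ and } \omega(S,P)\ge4, \text{ then } \kappa(A)\ge12.
\end{equation}

\begin{prop}\label{prop:cyclic}
Theorem \ref{thm:simple} holds if $Q$ is cyclic.
\end{prop}
\begin{proof}
By Burnside's transfer theorem, $B_0(S)$ has inertial index $2$. By \cite{Dad66} it consists of two non-exceptional characters, which are rational on $Q$, and of exceptional characters $\chi_\lambda=\chi_{\bar\lambda}$ for $1\ne\lambda\in\Irr(Q)$. All have height zero. On $Q\setminus\{1\}$ we have $\chi_\lambda=\pm(\lambda+\bar\lambda)$, with signs independent of $\lambda$. So exactly three characters in the block are rational on $Q$. The Brauer tree shows that their degrees are $1$, $n$, $n+1$ for some $n>1$. They are therefore $\Aut(S)$-invariant, and (a) and (b) follow.

If $P=Q$, then $\kappa(A)=(|Q|+3)/2$ and $A$ is good. Let $P>Q$. By Lemma \ref{lem:small} we may assume that $|Q|\ge27$, or that $|Q|=9$ and $P$ is abelian. Either way $P$ centralizes the quotient of order $9$ of $Q$. Thus $a(A)\ge27$, and $P$ fixes $\chi_\lambda$ when $o(\lambda)=9$. Now \eqref{eq:twelve} applies.
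\end{proof}

From now on $Q$ is not cyclic. In particular $\kappa(S)\ge6$.

\section{Alternating and sporadic groups}

The group $\mathfrak A_6\cong\PSL_2(9)$ is treated in Section 5.

\begin{prop}
Theorem \ref{thm:simple} holds if $S$ is $\mathfrak A_n$ with $n\ge7$, a sporadic group, or ${}^2F_4(2)'$.
\end{prop}
\begin{proof}
Here $|\Out(S)|\le2$ and $\kappa(S)\ge6$, so $\omega(S,Y)\ge4$ for all $Y$. The Alperin--McKay equality holds for the $3$-blocks of symmetric and alternating groups \cite{Ols76,MO90}, so these groups are good by Lemma \ref{lem:local}.

For the other groups we refer to \cite{Atlas}. Lemma \ref{lem:small} applies to $A$ if $S$ is a Mathieu group, $J_2$, $HS$ or $He$. For $J_4$ and ${}^2F_4(2)'$, the group $Q$ is non-abelian of order $27$ and $\kappa(S)=9$, so $S$ is good. In the remaining groups $\cent SQ\le Q$, and $|\Irr_{3'}(S)|=|\Irr_{3'}(\norm SQ)|$ by \cite{Wil98}. So $S$ is good by Lemmas \ref{lem:brauer}(a) and \ref{lem:local}.

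Finally we pass to $A=S.2$ with Lemma \ref{lem:two}. For $J_3$ and ${}^2F_4(2)'$ we have $\kappa(S)=9$ and $f=3$, so $\kappa(A)=9$. For $McL$, $Suz$, $O'N$, $HN$, $Fi_{22}$ and $Fi_{24}'$ we have $\kappa(S)\ge12$ and $f\ge3$, so $\kappa(A)>9$.
\end{proof}

\section{Groups of Lie type}

\subsection{The setting}
In the remaining cases $S=G/\zent G$ with $G=\bG^F$, where $\bG$ is simple and simply connected in characteristic $p$, and $F$ is a Steinberg endomorphism. The group $\Aut(S)$ is generated by $\wt S=\bG_{\rm ad}^F$ and by graph and field automorphisms \cite[Thm.~2.5.12]{GLS}.

We recall some facts from \cite[Sec.~2.6]{GM20}. The irreducible characters of $G$ fall into series $\mathcal E(G,s)$, indexed by the semisimple classes of the dual group $G^*$. Every degree in $\mathcal E(G,s)$ is a multiple of $[G^*:\cent{G^*}s]_{p'}$, and the semisimple characters in the series have exactly this degree. If $\cent{\bG^*}s$ is connected, there is only one of these, written $\chi_s$. Automorphisms permute the semisimple characters, and act on the labels $s$ through their duals \cite[Prop.~7.2]{Tay18}. The same holds for $\wt S$.

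\subsection{Defining characteristic}

\begin{prop}
Theorem \ref{thm:simple} holds if $p=3$.
\end{prop}
\begin{proof}
Let $r$ be the rank of $\bG$ and $q$ the size of the field, with the usual convention $q^2=3^{2k+1}$ for the Ree groups. The simple root subgroups show that $[Q:\Phi(Q)]\ge q^r$. The index $d=[\wt S:S]$ is prime to $3$. By \cite[Cor.~3.1.4]{GLS} we have $\cent AP\le P$, so all characters of $3'$-degree of $A$, and likewise of $S$, lie in the principal block.

The group $H$ dual to $\wt S$ has $q^r$ semisimple classes, which give $q^r$ characters $\chi_s\in\Irr_{3'}(\wt S)$. Two of them, $\chi_s$ and $\chi_{s'}$, share a constituent on $S$ only if $s'$ is conjugate to $sz$ for one of the $d$ elements $z\in\zent H$. In particular, the order of $s\zent H$ depends only on the $\Aut(S)$-orbit of such a constituent.

We may take $Y$ to consist of graph and field automorphisms, so that it also acts on $H$. If $Y$ fixes $s$, then it fixes $\chi_s$ and, as $3\nmid d$, one of its constituents on $S$. Hence $\omega(S,Y)$ is at least the number of orders of $3'$-elements of $\cent HY\zent H/\zent H$. Now $\cent HY$ is a group of Lie type in characteristic $3$. Unless it is $\SL_2(3)$ or ${}^2G_2(3)$, it involves $\PSL_2(3^k)$ for some $k\ge2$, or $\PSL_3(3)$, or $\PSU_3(3)$. The first has elements of orders $1$, $2$, $(3^k\pm1)/2$, and the other two have elements of orders $1,2,4,8$. So $\omega(S,Y)\ge4$, unless $S$ is $\PSL_2(3^{|Y|})$ or ${}^2G_2(3^{|Y|})$. Since ${}^2G_2(3)$ has elements of orders $1,2,7$, this proves (a) and (b).

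\smallskip
Suppose that $P>Q$, so that $P=Q\rtimes Y$ with $|Y|=3$. If $S$ is neither $\PSL_2(27)$ nor ${}^2G_2(27)$, then $\kappa(A)\ge12$ by \eqref{eq:twelve}. Also $q^r\ge81$, since $3$ divides $|\Out(S)|$. So $Y$ has at least two Jordan blocks on $Q/\Phi(Q)$, and $a(A)\ge27$. For $\PSL_2(27)$ we have $P\cong C_3\wr C_3$, and Lemma \ref{lem:small} applies. For ${}^2G_2(27)$, the group $Y$ acts on $Q/Q'\cong\mathbb F_{27}$ as the Galois group, so $a(A)=9$. It fixes exactly three members of $\Irr_{3'}(S)$, of degrees $1$, $703$ and $18278$ \cite{Atlas}, so $\kappa(A)=9$.

\smallskip
Suppose that $P=Q$. If $S$ is $\PSL_2(9)$, $\PSL_3(3)$, $\PSU_3(3)$ or $\PSp_4(3)$, then a regular unipotent element $x$ has $|\cent Ax|_3=9$, and Lemma \ref{lem:small} applies. Otherwise $q^r\ge27$, or $S=G_2(3)$, where the commutator relations give $[Q:Q']=27$. So we must show that $\kappa(A)>9$.

The $3'$-group $A/(A\cap\wt S)$ is abelian, say of order $e$. There are $n\ge q^r/d$ orbits of $\wt S$ on $\Irr_{3'}(S)$. Hence
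\[
\kappa(A)\ge e+\frac{n-1}{e}\ge2\sqrt{n-1}.
\]
This exceeds $9$ if $q^r>21d$, which leaves seven groups. For $\PSL_2(27)$, $\PSp_6(3)$ and $\Omega_7(3)$ we have $e=1$ and $n\ge14$. For $\mathrm P\Omega_8^+(3)$ we have $e\le2$ and $n\ge21$. The first inequality suffices in these four cases. The other three groups have the following $3'$-degrees, with multiplicities in brackets \cite{Atlas}:
\[
\begin{array}{ll}
\PSL_4(3):&1,\ 26^{(2)},\ 52,\ 65^{(2)},\ 260^{(3)},\ 416^{(4)},\ 640^{(4)},\ 1040;\\
\PSU_4(3):&1,\ 35^{(2)},\ 140,\ 280^{(4)},\ 560,\ 640^{(2)},\ 896;\\
G_2(3):&1,\ 14,\ 64^{(2)},\ 91^{(3)},\ 104,\ 182^{(2)},\ 448^{(2)},\ 728^{(2)},\ 832.
\end{array}
\]
If $[A:S]\le2$, apply Lemma \ref{lem:two} with $\kappa(S)\ge12$ and $f\ge3$. Otherwise the $2$-group $A/S$ has at least four irreducible characters, and $\kappa(A)\ge4+6$.
\end{proof}

\begin{rem}
In the May 2024 version of \cite{GRSV}, the group ${}^2G_2(27).3$ is counted among those with $a(A)\neq9$ and $\kappa(A)>9$. As we have just seen, both numbers are $9$. This does not affect the truth of Theorem A.
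\end{rem}

\subsection{Sylow subgroups in non-defining characteristic}
Let $p\ne3$, and assume for now that $S$ is not a Ree group. Let $\bT$ be the standard maximal torus of $\bG$, and $F_p$ the standard Frobenius map. Let $V$ be the extended Weyl group, generated by the elements $n_\alpha(1)$ for the simple roots $\alpha$. The Chevalley involution $\iota\colon x_{\pm\alpha}(t)\mapsto x_{\mp\alpha}(-t)$ inverts $\bT$, centralizes $V$, and commutes with $F_p$ and the graph automorphisms. Put $F_{p^i}=F_p^i$ and $F_{-p^i}=\iota F_p^i$. Thus $F_k$ centralizes $V$ and acts on $\bT$ as the $k$th power map.

Let $S$ be defined over $\mathbb F_q$, let $\epsilon=\pm1$ satisfy $q\equiv\epsilon\pmod3$, and put $m=(q-\epsilon)_3$. Since $\iota$ is a product of an inner and a graph automorphism, we may take
\[
F=\sigma F_{\epsilon q}
\]
for a graph automorphism $\sigma$, possibly trivial. Then $\bT$ is the centralizer of a Sylow $\Phi_1$-torus if $\epsilon=1$, and of a Sylow $\Phi_2$-torus if $\epsilon=-1$. The group $W=\norm G\bT/\bT^F$ consists of the $\sigma$-fixed points of the Weyl group of $\bG$. We denote it by its type, which is $\ty B_n$, $\ty F_4$ or $\ty G_2$ when $\sigma\ne1$. The subgroup $V^\sigma$ of $G$ maps onto $W$, and the kernel is a $2$-group.

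Let $T\le\wt T$ be the Sylow $3$-subgroups of the tori of $S$ and $\wt S$ given by $\bT$, and let $R\in\Syl_3(V^\sigma)$. Let $\varphi\in\Aut(S)$ be induced by $F_{\pm p}$, with the sign chosen so that $\pm p\equiv1\pmod3$. Let $D$ be the Sylow $3$-subgroup of $\langle\varphi\rangle$. If $S=\mathrm P\Omega_8^+(q)$, we adjoin triality to $D$ and choose $R$ to be centralized by it. Comparing orders (see \cite[Thm.~4.10.2]{GLS}), we may assume that
\begin{equation}\label{eq:sylow}
Q=T\rtimes R\ \le\ P\ \le\ X=\wt T\rtimes(R\times D)\in\Syl_3(\Aut(S)).
\end{equation}
By the choice of sign, $\varphi$ acts on $\wt T$ with $3$-power order. So \emph{the $3'$-part of $\varphi$ centralizes $X$}.

For $S={}^2F_4(q)$ with $q=2^k$, write $F=F_0^{k_3}$, and choose $\bT$ and $R$ for the Steinberg endomorphism $F_0$. Then \eqref{eq:sylow} holds again, with $\bT^F\cong C_{q+1}^2$, $W\cong\GL_2(3)$ and $D=\langle F_0\rangle$ (see \cite{Mal91}).

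As $Q$ is not cyclic, $W\ne\ty A_1$. We have $\wt T=T$ unless $W$ is $\ty E_6$, or $\ty A_{n-1}$ with $3\mid n$. For any $3$-group $U$ acting on $T$,
\begin{equation}\label{eq:ab}
a(T\rtimes U)=[T:[T,U]]\,[U:U']\ge3\,[U:U'].
\end{equation}

\begin{lem}\label{lem:coprime}
If $P=Q$, then $[A:S\cent AQ]\le2$. The index is $1$ if $W$ is $\ty G_2$ or $\GL_2(3)$.
\end{lem}
\begin{proof}
For the Ree groups $|S|_3=3(q+1)_3^2$, so a field automorphism of $3'$-order centralizes a subgroup of $3'$-index, and we are done. In the other cases let $C=\wt S\langle\varphi\rangle\lhd\Aut(S)$. Either $\Aut(S)=C\langle\iota\rangle$, or $\iota\in\wt S$ and only graph automorphisms are missing from $C$. So $[\Aut(S):C]$ divides $6$, and it is $1$ if $W=\ty G_2$.

By the Frattini argument, $M=S\cent{\Aut(S)}Q$ is normal in $\Aut(S)$. It contains the $3'$-part of $\varphi$. It also contains the Hall $3'$-subgroup $K$ of the torus of $\wt S$, because $K=\cent KR[K,R]$ and $[K,R]\le S$. Since $\wt S=SK\wt T$, the group $CM/M$ is a $3$-group, and the result follows.
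\end{proof}

\subsection{Characters in non-defining characteristic}
We use two standard families of characters.

\smallskip
\emph{Unipotent characters.} Exactly $u=|\Irr_{3'}(W)|$ unipotent characters of $S$ have $3'$-degree, and they all lie in $B_0(S)$. See \cite[Cor.~6.6]{Mal07} and \cite[Lem.~3.6]{RSV21}, and \cite{Mal90} for the Ree groups. We have $u\ge9$ except in these cases:
\[
\begin{array}{c|cccccccc}
W&\ty A_2&\ty A_3&\ty B_2&\ty B_3&\ty A_4&\ty D_4&\ty G_2&\GL_2(3)\\\hline
u&3&3&5&6&6&6&6&6
\end{array}
\]
Indeed, let $n=\sum a_i3^i$ be the $3$-adic expansion of $n$. By Macdonald's formula and its extension to wreath products, $C_e\wr\mathfrak S_n$ has $\prod_ik(3^ie,a_i)$ characters of $3'$-degree, where $k(x,0)=1$, $k(x,1)=x$ and $k(x,2)=x(x+3)/2$. The group $\ty D_n$ has at least half as many as $\ty B_n$. For the exceptional types see \cite[Ch.~13]{Car85}.

The action of $\Aut(S)$ on these $u$ characters is given by \cite[Thm.~2.5]{Mal08}. The orbits have length at most $2$, since the characters moved by triality have degrees divisible by $q^4+q^2+1$. The trivial and Steinberg characters are fixed. All $u$ characters are fixed, with two kinds of exceptions. If $W=\ty B_2$, at most two are moved. If $W$ is $\ty F_4$, or $\ty D_n$ with $n\ge6$ even, then more may be moved, but $u\ge12$.

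\smallskip
\emph{Semisimple characters.} Let $c$ be the number of $G^*$-classes of $3$-elements $1\ne s\in[G^*,G^*]$ whose centralizer in $G^*$ has $3'$-index. Then $c\ge1$, since $[G^*,G^*]$ meets the center of a Sylow $3$-subgroup of $G^*$ non-trivially. For such an $s$, the semisimple characters in $\mathcal E(G,s)$ have $3'$-degree and are trivial on $\zent G$ \cite[Lem.~4.4]{NT13}. They lie in the principal block. This holds for every $3$-element $s$ when the center is connected \cite[Cor.~3.4]{His90}, and it follows for $G$ by restriction from a regular embedding.

\smallskip
Altogether we obtain
\begin{equation}\label{eq:uc}
\kappa(S)\ge u+c,\qquad\omega(S,1)\ge4,\qquad\omega(S,X)\ge2+\lceil(u-2)/2\rceil\ge3.
\end{equation}
This proves (a) and (b) of Theorem \ref{thm:simple}. The next two propositions prove (c).

\begin{prop}
If $W\ne\ty A_2$, then $A$ is good.
\end{prop}
\begin{proof}
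Suppose for a moment that $|R|\le3$ and that $W$ is not $\ty G_2$ or $\GL_2(3)$. Then $W$ is classical, say of rank $n$, and $T$ is its root lattice modulo $m$. If $n\ge3$, then $R$ permutes three vectors of a basis and fixes the others. Thus in this situation
\begin{equation}\label{eq:smallR}
Q\cong C_m\times C_m\quad(W=\ty B_2),\qquad\text{or}\qquad Q\cong(C_m\wr C_3)\times C_m^{\,n-3}\quad(n\ge3).
\end{equation}

\smallskip
(1) \emph{Let $P>Q$.} We show that $a(A)\ge27$ and $\kappa(A)\ge12$. If $\wt T>T$, then $|R|\ge9$ and $P/T\cong R\times C_3$, so $a(A)\ge27$. Otherwise $P=T\rtimes(R\times Y)$ with $Y\le D$ of order $3$. If $R>1$, use \eqref{eq:ab}. If $R=1$, then $Y$ acts on $T\cong C_m\times C_m$ by power maps, so $[T:[T,Y]]\ge9$ and again $a(A)\ge27$.

If $u\ge5$, then $\omega(S,P)\ge4$ by \eqref{eq:uc}. Otherwise $W=\ty A_3$. Then a Sylow $3$-subgroup of $G^*$ has cyclic center, and $3$-elements of $\bG^*$ have connected centralizers. So the elements of order $3$ counted by $c$ yield only one or two semisimple characters. The $3$-group $P$ fixes them, and again $\omega(S,P)\ge4$. Now use \eqref{eq:twelve}.

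\smallskip
(2) \emph{Let $P=Q$, and let $W$ be $\ty G_2$ or $\GL_2(3)$.} Then $S\cong G^*$ is $G_2(q)$, ${}^3D_4(q)$ or ${}^2F_4(q)$. In these groups $\zent Q$ has order $3$, its generators are conjugate, and their centralizers in $\bG$ have type $\ty A_2$ (see \cite[Table~4.7.3A]{GLS} and \cite{DM87,Mal91}). As $|R|=3$, we get $[T:[T,R]]=|\cent TR|=3$, so $a(A)=9$.

The block $B_0(S)$ lies in the union of the series $\mathcal E(G,s)$ with $s$ a $3$-element \cite[Thm.~9.12]{CE04}. By the above, only one class of such $s\ne1$ can contribute characters of $3'$-degree, and its series has three members. So $\kappa(S)\le6+3$. Finally, $\kappa(A)=\kappa(S)$ by Lemmas \ref{lem:coprime} and \ref{lem:two}.

\smallskip
(3) \emph{Let $P=Q$, with any other $W$.} If $a(S)\le9$, then $|R|\le3$ by \eqref{eq:ab}. So $Q$ is $C_3\times C_3$ or $C_3\wr C_3$ by \eqref{eq:smallR}, and Lemma \ref{lem:small} applies. Assume then that $a(S)\ge27$.

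We claim that $u+c\ge10$. We may assume that $W$ is $\ty B_2$, $\ty A_3$, $\ty B_3$, $\ty A_4$ or $\ty D_4$. Let $T^*\cong\Irr(T)$ be the Sylow $3$-subgroup of the dual torus, and let $Z=\cent{T^*}R$. Then $Z$ lies in $[G^*,G^*]$ and is central in a Sylow $3$-subgroup of $G^*$. Its order is $a(S)/|R|$, which is at least $81$ for $\ty B_2$ and at least $9$ otherwise. Elements of $Z$ that are conjugate in $G^*$ are conjugate under $W$, by the conjugacy of Sylow tori in their centralizers \cite[Thm.~25.11]{MT11}. By Sylow's theorem they are then conjugate under $\norm WR$. In the five cases this group has order $8,6,12,12,12$. In the last four it contains the group $\mathfrak S_3$ permuting the three coordinates moved by $R$, which centralizes $Z$. Hence $c\ge10,8,4,4,4$, respectively, and the claim follows.

Thus $\kappa(S)\ge12$. By Lemmas \ref{lem:coprime} and \ref{lem:two}, $\kappa(A)$ is $\kappa(S)$ or $(\kappa(S)+3f)/2$, where $f\ge2$. This exceeds $9$ if $\kappa(S)>12$. If $\kappa(S)=12$, then $u\le11$, so $f\ge3$ and again $\kappa(A)>9$.
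\end{proof}

\begin{prop}
If $W=\ty A_2$, then $A$ is good.
\end{prop}
\begin{proof}
Here $S=\PSL_3^\epsilon(q)$, and $\wt S/S=\langle\delta\rangle$ has order $3$. By \cite{SF73}, $\Irr_{3'}(S)$ consists of the three unipotent characters and of three characters $\xi_1,\xi_2,\xi_3$ permuted cyclically by $\delta$. All six lie in $B_0(S)$, as $\kappa(S)\ge6$. An automorphism inverting $\delta$ fixes exactly one $\xi_i$. Since $\iota$ inverts $\delta$ and commutes with $D$, the $3$-group $D$ fixes every $\xi_i$.

The group $C=\wt S\langle\varphi\rangle$ has index $2$ in $\Aut(S)$, and $C/S$ is abelian. Elements outside $C$ act on $C/S$ as $\iota$ does. As the $3'$-part of $\varphi$ centralizes $P$, we have $SP\lhd A$ and $A\cap C\le SP\cent AP$. So Lemma \ref{lem:two} applies with $N=SP$, and $\kappa(A)=\kappa(SP)$ if $A\le C$.

Under the action of $R$, the group $\wt T$ is a cyclic module over the Eisenstein integers. Hence $T=[\wt T,R]$, and $Q'=[T,R]$ has index $3$ in $T$. So $Q/Q'\cong C_3\times C_3$, and this quotient is centralized by $D$ but not by $\wt T$.

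If $P=Q$, then $a(A)=9$ and $\kappa(S)=6$. If $A\not\le C$, then $f\le4$. So $\kappa(A)\le9$ in any case.

If $Q<P\le QD$, then $a(A)\ge27$ by \eqref{eq:ab} and $\kappa(A)\ge12$ by \eqref{eq:twelve}.

If $P\not\le QD$, then $P$ acts non-trivially on $Q/Q'$, so $a(A)=9$. Also $P$ permutes the $\xi_i$ cyclically, so $\Irr_0(B_0(SP))$ consists of the nine extensions of the unipotent characters. An element of $A\setminus C$, if there is one, normalizes $SP/S$, inverts $\delta$ and centralizes $DS/S$. This forces $SP/S=\langle\delta\rangle$, and the element fixes only one extension of each unipotent character. Then $f\le3$. So $\kappa(A)\le9$ in any case.
\end{proof}

By the classification of finite simple groups, Theorem \ref{thm:simple} is now proved.

\section{Proof of Theorem A}

\begin{proof}[Proof of Theorem B]
Let $G$ be a group of least order that is not good, and let $P\in\Syl_3(G)$. Then $\mathbf O_{3'}(G)=1$, and $P$ is not normal by Lemma \ref{lem:local}.

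\medskip
(1) \emph{We have $\mathbf O_3(G)=1$.}

Suppose that $N>1$ is an abelian normal $3$-subgroup. For $P\le H\le G$, let $\kappa_N(H)$ be the number of members of $\Irr_0(B_0(H))$ that are trivial on $N$. Then $\kappa_N(H)\ge\kappa(H/N)$.

Each $\chi\in\Irr_{3'}(G)$ has a linear constituent on $P$. So it lies over some $\lambda\in\Irr(N/(N\cap P'))$, which is unique up to $\norm GP$-conjugacy. By \cite[Thm.~6.26]{Isa76}, every such $\lambda$ extends to a linear character of $G_\lambda$, which we may take of $3$-power order. Multiplication by this extension preserves blocks. The Clifford correspondence and the Third Main Theorem now give
\begin{equation}\label{eq:clifford}
\kappa(G)=\sum_\lambda\kappa_N(G_\lambda),
\end{equation}
where $\lambda$ runs over representatives of the $\norm GP$-orbits on $\Irr(N/(N\cap P'))$.

Suppose that $N\le P'$. A $3$-regular element that centralizes $P/N$ centralizes $P/\Phi(P)$, and hence $P$. By \eqref{eq:clifford} and Lemma \ref{lem:brauer}(a), $\kappa(G)=\kappa_N(G)=\kappa(G/N)$. As $a(G)=a(G/N)$, this contradicts minimality.

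So $N\not\le P'$, and some $\lambda\ne1$ occurs in \eqref{eq:clifford}. If $[P:N]\ge9$, then $a(G)\ge3a(G/N)\ge27$ and $\kappa(G)\ge\kappa(G/N)+\kappa(G_\lambda/N)\ge12$, so $G$ is good. Hence $[P:N]=3$. For $P\le H\le G$, each block of maximal defect of $H/N$ then has three characters, and so does its Brauer correspondent in $\norm HP/N$. Apply Lemma \ref{lem:brauer}(b) to $H/N$, and Lemma \ref{lem:brauer}(a) to $H$ and $\norm HP$. We see that the former characters lie in $B_0(H)$ exactly when the latter lie in $B_0(\norm HP)$. Thus $\kappa_N(H)=\kappa_N(\norm HP)$. Comparing \eqref{eq:clifford} for $G$ and for $\norm GP$ gives $\kappa(G)=\kappa(\norm GP)$, contrary to Lemma \ref{lem:local}.

\medskip
Now let $N=S_1\times\dots\times S_t$ be the socle of $G$. The $S_i$ are non-abelian simple of order divisible by $3$, and $\cent GN=1$. Put $Q=P\cap N$. Let $\Theta$ be the set of $P$-invariant members of $\Irr_0(B_0(N))$, and let $w$ be the number of $G$-orbits that meet $\Theta$. To tell orbits apart, note that the multiset of isomorphism classes of the pairs $(S_i,\theta_i)$ depends only on the $G$-orbit of $\theta_1\times\dots\times\theta_t$.

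\medskip
(2) \emph{We have $P>Q$.}

Suppose that $P=Q$. By Theorem \ref{thm:simple}(c) and Lemma \ref{lem:small}, we have $t\ge2$ and $|P|>9$. So $a(G)\ge27$. We now count multisets using Theorem \ref{thm:simple}(a). If $t\ge3$, then $w\ge\binom{t+2}2\ge10$. If $t=2$, then $9$ divides some $|S_i|$, so $w\ge\binom52$ if $S_1\cong S_2$ and $w\ge4\cdot3$ otherwise. By Lemma \ref{lem:orbits}, $\kappa(G)\ge w\ge10$, so $G$ is good.

\medskip
Write $N=N_1\times\dots\times N_r$, where each $N_j$ is the product of one $P$-orbit of simple factors. If $S_i\le N_j$ and $\phi\in\Irr_0(B_0(S_i))$ is $\norm P{S_i}$-invariant, then the product of the $P$-conjugates of $\phi$ is a $P$-invariant member of $\Irr_0(B_0(N_j))$. Also, $3$ divides $\kappa(N_j)$, so $P$ fixes at least three members of $\Irr_0(B_0(N_j))$. In particular $|\Theta|\ge3^r$ and $w\ge r+1$. By Lemma \ref{lem:orbits},
\begin{equation}\label{eq:w}
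\kappa(G)\ge\kappa(G/N)+3(w-1)\ge3w.
\end{equation}

\medskip
(3) \emph{We have $r=1$ and $[P:Q]=3$.}

As $G$ is not good, either $a(G)\le9$ or $\kappa(G)\le9$. By Tate's theorem \cite[IV.4.7]{Hup67}, a normal subgroup that meets a Sylow $3$-subgroup inside its Frattini subgroup is $3$-nilpotent. So $a$ decreases each time we factor one of $N_1,\dots,N_r$ out of $PN$. Thus $a(G)\ge3^r a(P/Q)$, which proves (3) if $a(G)\le9$. Assume that $\kappa(G)\le9$. Then $w\le3$.

\smallskip
(3.a) Suppose that some $S_i$, say in $N_1$, is not of the form $\PSL_2(3^k)$. By Theorem \ref{thm:simple}(b), the members of $\Theta$ that are trivial on $N_2\cdots N_r$ already meet three orbits. If $r\ge2$, a member that is non-trivial on both $N_1$ and $N_2$ lies in a fourth. So $r=1$ and $w=3$. Then $\kappa(G/N)=3$ by \eqref{eq:w}, and $[P:Q]=3$ by Theorem \ref{thm:known}(a).

\smallskip
(3.b) Suppose that $S_i\cong\PSL_2(q_i)$ with $q_i$ a power of $3$, for all $i$. Then $\cent GQ=Q$, so $\kappa(G)=|\Irr_{3'}(G)|$. The two characters of $S_i$ of degree $(q_i\pm1)/2$ are fixed by every $3$-group of automorphisms. So some $\theta\in\Theta$ has only such factors. The two characters are interchanged by $\PGL_2(q_i)$, so each has a cyclic stabilizer in $\Out(S_i)$ and extends to its stabilizer in $\Aut(S_i)$. The stabilizer of $\theta$ in $\Aut(N)$ is a direct product of wreath products of these groups. Hence $\theta$ extends to it, and so to $G_\theta$. By the theorems of Gallagher and Clifford, $9\ge\kappa(G/N)+\kappa(G_\theta/N)$. Therefore $[P:Q]=3$.

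If $r\ge2$, then $w=3$, and Lemma \ref{lem:orbits} forces $|\Irr_{3'}(G/N)|=3$. So $G/N$ has only one block of defect one. By the First Main Theorem, $\norm GPN/N$ has only one block, and hence only three irreducible characters. It is therefore $C_3$ or $\mathfrak S_3$, and the orbits of $\norm GP$ on $\Theta$ have length at most $2$. Members of $\Theta$ that are conjugate in $G$ are conjugate in $\norm GP$. So $|\Theta|\le6$, contrary to $|\Theta|\ge3^r$.

\medskip
(4) \emph{The final contradiction.}

By (3) and Theorem \ref{thm:simple}(c), $t=3$ and $P/Q$ permutes the $S_i$ regularly. Hence $a(G)=3a(S_1)$ and $w\ge\omega(S_1,1)$. If $9$ divides $|S_1|$, then $a(G)\ge27$, and $\kappa(G)\ge12$ by \eqref{eq:w} and Theorem \ref{thm:simple}(a). Otherwise take $x\in P\setminus Q$. Then $\cent Nx$ embeds in $S_1$, so $|\cent Gx|_3\le9$ and Lemma \ref{lem:small} applies. In both cases $G$ is good.
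\end{proof}

\begin{proof}[Proof of Theorem A]
We have $[P:P']=9$ if, and only if, $|P|\ge9$ and $a(G)\le9$. By Theorem \ref{thm:known}(a), $\kappa(G)\in\{6,9\}$ if, and only if, $|P|\ge9$ and $\kappa(G)\le9$. Now apply Theorem B.
\end{proof}

\end{document}
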